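\documentclass[11pt,reqno,centertags]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sx}{\mathcal{S}}
\newcommand{\Sc}{\overline{\mathcal{S}}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Hrel}{\mathcal{H}_{\mathrm{rel}}}
\newcommand{\scrp}{\mathscr{P}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
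\newcommand{\LH}{L^2_{\mathrm{loc}}H^1}

\title[Jamming in multi-species diffusion]{On jamming in multi-species diffusion with size exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cross-diffusion system for several species with size exclusion degenerates when some pairs of species cannot exchange places. We determine exactly which interaction patterns rule out jamming. If the species can be split into two classes such that all pairs from different classes interact, a strong minimum principle holds: for arbitrary measurable data with positive masses, every species is positive almost everywhere at every positive time. For every other pattern, and all positive masses, there are smooth jammed steady states.

In the first case we obtain a Leray-type theory in every dimension and for any number of species. There are global weak solutions that are smooth and positive outside a closed set of parabolic codimension at least two. They converge exponentially to equilibrium, are classical after a finite time, and satisfy weak-strong uniqueness. This identifies the fluxes left undetermined in the existence theorem of Hopf and Burger, and it answers a partial regularity question of Braukhoff, Raithel and Zamponi. For chains, cycles and all connected patterns of at most five species, a second Lyapunov functional prevents data with integrable logarithm from jamming, even when jammed states exist.
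\end{abstract}

\maketitle

\section{Introduction}

Particles that share a lattice and move by exchanging sites are commonly modelled by a cross-diffusion system. It is used for crowded cell populations, ion transport and thin films~\cite{BE,BDPS,ZJ}. Often only some pairs of species can be exchanged. A mixture may then be \emph{jammed}: it is far from uniform, but nothing moves, because the species needed for an exchange are absent. This paper asks when jamming is possible, and what can be said about solutions when it is not.

Let $\Om\subset\R^d$, $d\ge1$, be a smooth, bounded and connected open set, and let $n\ge1$. The densities $u_0,\dots,u_n$ solve
\begin{equation}\label{eq:sys}
\begin{aligned}
\partial_tu_i&=\nabla\cdot J_i,\qquad J_i=\sum_{j=0}^nK_{ij}(u_j\nabla u_i-u_i\nabla u_j)&&\text{in }(0,\infty)\times\Om,\\
\nu\cdot J_i&=0&&\text{on }(0,\infty)\times\partial\Om,
\end{aligned}
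\end{equation}
with constant rates $K_{ij}$ and $K_{ii}=0$. We abbreviate the flux law as $J=A(u)\nabla u$. The vector $u$ takes values in the closure of the open simplex
\[
\Sx:=\Big\{u\in(0,\infty)^{1+n}:\ \sum_{i=0}^nu_i=1\Big\}.
\]
The entropy density $h(u):=\sum_iu_i\log u_i$ formally obeys $\partial_th(u)=\nabla\cdot q-\scrp$, where
\begin{equation}\label{eq:Pq}
q:=\sum_iJ_i\log u_i,\qquad
\scrp:=\sum_{i<j}K_{ij}u_iu_j\Big|\frac{\nabla u_i}{u_i}-\frac{\nabla u_j}{u_j}\Big|^2.
\end{equation}
Terms of $\scrp$ with $u_iu_j=0$ are read as zero. We put $h(u|v):=\sum_iu_i\log(u_i/v_i)$, $\Hc(u):=\int_\Om h(u)$ and $\Hrel(u,v):=\int_\Om h(u|v)$. The vector of masses $\ol u:=\fint_\Om u$ is conserved.

\medskip\noindent\textbf{Hypotheses.}
Throughout, $K_{ij}=K_{ji}\ge0$. The \emph{interaction graph} $\Gamma$ has the vertices $0,\dots,n$, and $\{i,j\}$ is an edge if $K_{ij}>0$. The system is uniformly parabolic only if $\Gamma$ is complete, the case of full interactions. The most general theory for incomplete graphs is due to Hopf and Burger~\cite{HB}. It assumes:
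\begin{enumerate}[label=\textup{(H3)}]
\item\label{H3} Some species interacts with all the others.
\end{enumerate}
Our main hypothesis is weaker. It says that $\Gamma$ is the join of two graphs.
\begin{enumerate}[label=\textup{(HJ)}]
\item\label{HJ} There is a partition of $\{0,\dots,n\}$ into non-empty sets $I_1,I_2$ such that
$\kappa:=\min\{K_{ij}:i\in I_1,\ j\in I_2\}>0$.
\end{enumerate}
The rates within each class are arbitrary, and \ref{H3} is the case $\#I_1=1$. Under \ref{HJ} we write
\[
\rho_k:=\sum_{i\in I_k}u_i\quad(k=1,2),\qquad\omega:=\rho_1(1-\rho_1).
\]
We also treat a second class of graphs.
\begin{enumerate}[label=\textup{(HT)}]
\item\label{HT} The graph $\Gamma$ is connected. Every tree that is a subgraph of $\Gamma$ and omits at least one vertex has an adjacency matrix of spectral radius less than $2$.
\end{enumerate}
The trees of spectral radius less than $2$ are the Dynkin diagrams of types A, D and E~\cite{Smith}. They include all paths and all trees with at most four vertices. Hence \ref{HT} holds for paths and cycles of any length, and for every connected graph with at most five vertices. Paths with at least four vertices and cycles with at least five vertices violate \ref{HJ}.

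\medskip\noindent\textbf{Approach.}
Under \ref{HJ} the dissipation $\scrp$ controls $\omega|\nabla u|^2$, but not $|\nabla u|^2$. On the set $\{\omega=0\}$, approximate solutions might oscillate, and the flux law has no evident meaning. We show that this set is negligible. Let
\begin{equation}\label{eq:aw}
a_i:=\sum_jK_{ij}u_j,\qquad w_i:=\frac{u_i}{a_i},\qquad F_i:=\sum_jK_{ij}J_j .
\end{equation}
Then \eqref{eq:sys} gives $\partial_t(a_iw_i)=\nabla\cdot(a_i^2\nabla w_i)$. The coefficient $a_i$ under the time derivative is rough in space and in time, so the De Giorgi--Nash--Moser theory does not apply. However, $a_i$ is itself a conserved density, with $\partial_ta_i=\nabla\cdot F_i$ and $F_i\in L^2$. This leads to the formal identity
\begin{equation}\label{eq:key}
\frac{\mathrm d}{\mathrm dt}\int_\Om a_i\log\frac{a_i}{u_i}+\int_\Om a_i^2|\nabla\log w_i|^2=\int_\Om F_i\cdot\nabla\log w_i ,
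\end{equation}
in which the uncontrolled gradient of $a_i$ does not appear separately. Under \ref{HJ}, identity \eqref{eq:key} can be localised to regions where $a_i$ is bounded below. It then forces the indicator function of $\{u_i=0\}$ to have zero gradient. Under \ref{HT}, the identities \eqref{eq:key} can be summed over $i$ and the right-hand sides absorbed.

\subsection{Main results}
We write $\LH$ for $L^2_{\mathrm{loc}}([0,\infty);H^1(\Om))$ and $L^p_{\mathrm{loc}}$ for $L^p_{\mathrm{loc}}([0,\infty)\times\ol\Om)$. All solutions are weakly continuous curves $u:[0,\infty)\to L^2(\Om;\Sc)$. The conservation laws and the boundary condition are understood as
\begin{equation}\label{eq:weak}
\int_\Om\big(u_i(t)-u_i(s)\big)\phi=-\int_s^t\!\!\int_\Om J_i\cdot\nabla\phi
\qquad\text{for all }0\le s<t,\ \phi\in H^1(\Om).
\end{equation}

\begin{definition}[Positive weak solution]\label{def:weak}
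Suppose that $u\in\Sx$ a.e.\ in $(0,\infty)\times\Om$ and that $\Phi(u)\in\LH$ for all $\Phi\in C_c^\infty(\Sx)$. Then the rule $\nabla\Phi(u)=D\Phi(u)\nabla u$ defines $\nabla u$ a.e. We call $u$ a positive weak solution if $\scrp\in L^1_{\mathrm{loc}}$ and \eqref{eq:weak} holds with $J=A(u)\nabla u$. We call it suitable if, in addition,
\begin{equation}\label{eq:lei}
\int_0^\infty\!\!\int_\Om\phi\,\scrp\le\int_0^\infty\!\!\int_\Om\big(h(u)\partial_t\phi-q\cdot\nabla\phi\big)+\int_\Om h(u(0))\phi(0)
\end{equation}
for all non-negative $\phi\in C_c^\infty([0,\infty)\times\ol\Om)$.
\end{definition}

A point of $(0,\infty)\times\ol\Om$ is \emph{regular} if it has a relative neighbourhood in which $u$ is of class $C^\infty$ with values in $\Sx$. Near such a point \eqref{eq:sys} holds classically. The remaining points form the relatively closed \emph{singular set} $\Sigma$.

\subsubsection{The jamming dichotomy}
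The next notion presupposes no positivity. It requires the flux law only on $\{\omega>0\}$.

\begin{definition}[Generalised solution]\label{def:gen}
Assume \ref{HJ}, and suppose that $\rho_1\in\LH$ and $\omega u\in\LH$. Set $\nabla u:=\omega^{-1}(\nabla(\omega u)-u\nabla\omega)$ on $\{\omega>0\}$ and $\nabla u:=0$ on $\{\omega=0\}$. We call $u$ a generalised solution if $\scrp\in L^1_{\mathrm{loc}}$ and \eqref{eq:weak} holds for some $J\in L^2_{\mathrm{loc}}$ with
\[
J=A(u)\nabla u\ \text{ a.e.\ on }\{\omega>0\},\qquad J_i=0\ \text{ a.e.\ on }\{\rho_k=0\}\ \text{ for }i\in I_k,\ k=1,2.
\]
\end{definition}

The solutions of \cite[Theorem~4.2]{HB} are of this kind, see Remark~\ref{rem:HB}. We always assume $\ol u\in\Sx$. A species of zero mass vanishes identically and can be deleted, and this preserves \ref{HJ} as long as both classes have positive mass.

\begin{theorem}[Strong minimum principle]\label{thm:min}
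Assume \ref{HJ}, and let $u$ be any generalised solution with $\ol u\in\Sx$. Then
\[
u_i(t,\cdot)>0\quad\text{a.e.\ in }\Om,\qquad\text{for every $t>0$ and every }i\in\{0,\dots,n\}.
\]
In particular, $u$ is a positive weak solution. Moreover, $u\in C((0,\infty);L^2(\Om))$.
\end{theorem}

\begin{theorem}[Existence]\label{thm:ex}
Assume \ref{HJ}. For every measurable $\uin:\Om\to\Sc$ with $\ol{\uin}\in\Sx$ there is a suitable generalised solution with $u(0)=\uin$. Every vanishing-interaction limit (see Section~\ref{ssec:approx}) is such a solution, and the approximations converge to it strongly.
\end{theorem}

\begin{theorem}[Regularity, stability and asymptotics]\label{thm:struct}
Assume \ref{HJ} and let $\ol u\in\Sx$. There are $\lambda,T_*>0$, depending only on $\Om$, $K$ and $\ol u$, such that every suitable generalised solution with masses $\ol u$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
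\item\label{it:ent} $u\in C([0,\infty);L^2(\Om))$, and $\Hc(u(t))+\int_s^t\!\int_\Om\scrp\le\Hc(u(s))$ for all $0\le s<t$.
\item\label{it:exp} $\Hrel(u(t),\ol u)\le e^{-\lambda t}\,\Hrel(u(0),\ol u)$ for all $t\ge0$.
\item\label{it:ws} If $v:[0,T]\times\ol\Om\to\Sx$ is a Lipschitz continuous solution, then
\[
\Hrel(u(t),v(t))\le e^{Ct}\,\Hrel(u(0),v(0))\qquad\text{for all }t\in[0,T],
\]
where $C$ depends only on $K$ and $v$.
\item\label{it:late} $u$ is smooth and strictly positive on $[T_*,\infty)\times\ol\Om$.
\item\label{it:dim} The singular set $\Sigma$ has parabolic Hausdorff dimension at most $d$.
\end{enumerate}
\end{theorem}

Space-time has parabolic dimension $d+2$, and $\Sigma$ contains all points at which a species vanishes. For $d=1$, assertion \ref{it:dim} shows that $u$ is a positive classical solution outside a closed set of times of Hausdorff dimension at most $\frac12$.

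Hypothesis \ref{HJ} cannot be weakened.

\begin{proposition}[Jammed states]\label{prop:jam}
If \ref{HJ} fails, then for every $m\in\Sx$ there is a stationary solution $u\in C^\infty(\ol\Om;\Sc)$ of \eqref{eq:sys} with $\ol u=m$, $J\equiv0$ and $\scrp\equiv0$, in which each species vanishes on a non-empty open set.
\end{proposition}

Thus \ref{HJ} is necessary and sufficient for the minimum principle, and also for equilibration from all data with positive masses.

\subsubsection{Positive data}
Jammed states may exist without being reachable from positive data. Let
\begin{equation}\label{eq:gamma}
\gamma(u):=\sum_ia_i\log\frac{a_i}{u_i}\quad\text{on }\Sx,\qquad\gamma:=+\infty\quad\text{on }\Sc\setminus\Sx.
\end{equation}

\begin{theorem}[Chains, cycles and up to five species]\label{thm:T}
Assume \ref{HT}, and let $\uin:\Om\to\Sx$ satisfy $\log\uin_i\in L^1(\Om)$ for all $i$. Then there is a suitable positive weak solution with $u(0)=\uin$ and
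\begin{equation}\label{eq:gammabd}
\sup_{t\ge0}\int_\Om\gamma(u(t))<\infty.
\end{equation}
Its singular set has Lebesgue measure zero. It satisfies \ref{it:exp}, \ref{it:ws} and \ref{it:late} of Theorem~\ref{thm:struct}, with $\lambda$ and $T_*$ depending also on $\uin$.
\end{theorem}

\subsection{Previous literature}
Results for full interactions:
\begin{itemize}
\item Global weak solutions are constructed in \cite{Juengel}, see also \cite{BE}. Strong solutions for nearly equal rates are studied in \cite{BBEP}.
\item Weak-strong stability and exponential decay are proved in \cite{HB}. Extensions to other classes of cross-diffusion systems appear in \cite{GHJ,GJ,HJ}.
\item Braukhoff, Raithel and Zamponi \cite{BRZ} prove partial regularity, with a singular set of parabolic dimension less than $d$. They explain that their method needs full interactions, and they propose the extension to \ref{H3} as a problem \cite[Section~2.1.2]{BRZ}.
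\end{itemize}
Results for partial interactions:
\begin{itemize}
\item If $\Gamma$ is a star, the centre plays the role of a solvent. Existence is due to \cite{BDPS,ZJ}, and the large-time behaviour is studied in \cite{CJLL}. For weak-strong uniqueness in an ion-transport model of this type, see \cite{JM}.
\item Under \ref{H3}, Hopf and Burger \cite[Theorems~4.2 and~4.4]{HB} construct generalised solutions and prove equilibration without a rate. Some fluxes remain unidentified on the set where all fully interacting species vanish. The measure of that set appears as an error term in their entropy inequality, so monotonicity of the entropy is left open.
\end{itemize}
For a different degenerate, non-local model of crowded motion, Schulz \cite{Schulz} obtains instantaneous non-degeneracy by Harnack-type methods.

\subsection{New aspects of the present results}
The main new ingredient is the use of \eqref{eq:key} in the degenerate system. It yields Theorem~\ref{thm:min}, the dimension bound, and the Lyapunov functional behind Theorem~\ref{thm:T}. In particular, the exceptional set of \cite{HB} is null for every solution in the sense of that paper.

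Several other tools are borrowed. Logarithmic test functions go back to Nash and Moser \cite{Moser,Nash}. For a star graph, $\log w_i$ is essentially the entropy variable of \cite{BDPS}. The chain rule in time is proved by the convexity argument of \cite{AL}. The vanishing-interaction limit and the case distinction in the stability proof come from \cite{HB}. Suitability is modelled on \cite{CKN}, and the regularity criterion uses the classical excess-decay scheme, cf.\ \cite{BRZ,GS}.

We do not claim that $\Sigma$ is empty, or that $\nabla u$ is integrable across $\Sigma$. Existence for positive data on connected graphs satisfying neither \ref{HJ} nor \ref{HT} is not settled here.

\subsection{Outline}
Section~\ref{sec:prelim} contains algebraic estimates and two chain rules. Theorem~\ref{thm:min} and Proposition~\ref{prop:jam} are proved in Section~\ref{sec:min}. Solutions are constructed in Section~\ref{sec:ex}, and their further properties are derived in Section~\ref{sec:reg}. Appendix~\ref{app:aux} provides a Poincar\'e-type lemma, and Appendix~\ref{app:not} lists notations.

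\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic estimates}
The following statements are pointwise. They only use that $\sum_i\nabla u_i=0$ and that $\nabla u_i=u_ig_i$ for some vectors $g_i\in\R^d$.

\begin{lemma}\label{l:alg}
Let $u\in\Sc$ and $J=A(u)\nabla u$, and let $\Kc\subset\Sx$ be compact.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{alg:a} $|J_i|^2\le u_ia_i\scrp$. For $u\in\Sx$ and $c\in\Kc$, with $q_c:=\sum_iJ_i\log(u_i/c_i)$,
\[
|q|^2\le C\scrp,\qquad|q_c|^2\le C_\Kc|u-c|^2\scrp,\qquad\tfrac12|u-c|^2\le h(u|c)\le C_\Kc|u-c|^2.
\]
\item\label{alg:b} If $\Gamma$ is connected and $u\in\Kc$, then for all vectors $\varphi_0,\dots,\varphi_n$
\begin{equation}\label{eq:gap}
\sum_i\Big|\varphi_i-\sum_ju_j\varphi_j\Big|^2\le C_\Kc\sum_{i<j}K_{ij}u_iu_j|\varphi_i-\varphi_j|^2 .
\end{equation}
In particular $|\nabla u|^2\le C_\Kc\scrp$. On $\{\xi:\sum_i\xi_i=0\}$, the matrix $A(u)$ is self-adjoint and positive definite for the scalar product $D^2h(u)$.
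\item\label{alg:c} Under \ref{HJ},
\[
\rho_2\sum_{i\in I_1}|\nabla u_i|^2+\rho_1\sum_{j\in I_2}|\nabla u_j|^2+2|\nabla\rho_1|^2\le\kappa^{-1}\scrp .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $J_i=\sum_jK_{ij}u_iu_j(g_i-g_j)$ and
\[
q_c=\sum_{i<j}K_{ij}u_iu_j(g_i-g_j)\log\frac{u_ic_j}{u_jc_i}.
\]
The function $\sqrt{u_iu_j}\,\log\frac{u_ic_j}{u_jc_i}$ is bounded on $\Sx$, is smooth near $\Kc$, and vanishes at $u=c$. Also $q=q_c$ when $c$ is the barycentre. The flux bounds in \ref{alg:a} thus follow from the Cauchy--Schwarz inequality. The bounds on $h(u|c)$ follow from $D^2h\ge\mathrm{Id}$ and $\log s\le s-1$.

Both quadratic forms in \eqref{eq:gap} vanish exactly when all $\varphi_i$ agree, so \eqref{eq:gap} follows by compactness. The bilinear form of $D^2h(u)A(u)$ is
$\sum_{i<j}K_{ij}u_iu_j\big(\frac{\xi_i}{u_i}-\frac{\xi_j}{u_j}\big)\big(\frac{\xi_i'}{u_i}-\frac{\xi_j'}{u_j}\big)$.
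This gives the rest of \ref{alg:b}. For \ref{alg:c}, keep only the pairs in $I_1\times I_2$ and expand:
\[
\sum_{i\in I_1,\,j\in I_2}u_iu_j|g_i-g_j|^2=\rho_2\sum_{i\in I_1}u_i|g_i|^2+\rho_1\sum_{j\in I_2}u_j|g_j|^2-2\nabla\rho_1\cdot\nabla\rho_2 .
\]
Now use $\nabla\rho_2=-\nabla\rho_1$ and $u_l\le1$.
\end{proof}

\subsection{Chain rules for generalised solutions}
In this subsection \ref{HJ} holds and $u$ is a generalised solution. The gradient of a Sobolev function vanishes a.e.\ on each of its level sets. Hence the field $\nabla u$ of Definition~\ref{def:gen} satisfies $\sum_i\nabla u_i=0$, $\sum_{i\in I_1}\nabla u_i=\nabla\rho_1$, and $\nabla u_i=0$ a.e.\ on $\{u_i=0\}$.

Let $\mathcal F_k:=\{u\in\Sc:\rho_k=0\}$. We denote by $\mathcal A$ the class of functions that are smooth near $\Sc$ in $\R^{1+n}$ and constant on each of the two faces $\mathcal F_1$ and $\mathcal F_2$.

\begin{lemma}\label{l:space}
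If $\Phi\in\mathcal A$, then $\Phi(u)\in\LH$, $\nabla\Phi(u)=D\Phi(u)\nabla u$, and $|\nabla\Phi(u)|^2\le C_\Phi\scrp$.
\end{lemma}

\begin{proof}
We first bound $D\Phi(u)\nabla u$. By symmetry let $\rho_2\le\frac12$. Fix $i\in I_1$ and write $D\Phi\,\nabla u=\sum_l(D_l\Phi-D_i\Phi)\nabla u_l$. For $l\in I_1$ the coefficient vanishes on $\mathcal F_2$, so it is $O(\rho_2)$. Lemma~\ref{l:alg}\ref{alg:c} gives $|D\Phi(u)\nabla u|^2\le C\scrp$.

If $\Phi$ vanishes near both faces, then $\Phi(u)$ is a smooth function of the vector $\omega u$, and the ordinary chain rule applies. In general we subtract an affine function of $\rho_1$, so that $\Phi=0$ on both faces and $|\Phi|\le C\omega$. Let $\theta$ be smooth, with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. Then
\[
\nabla\big(\theta(\omega/\delta)\Phi(u)\big)=\theta(\omega/\delta)D\Phi(u)\nabla u+O\big(|\nabla\omega|\one_{\{0<\omega<2\delta\}}\big).
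\]
The right-hand side tends to $D\Phi(u)\nabla u$ in $L^2_{\mathrm{loc}}$ as $\delta\to0$.
\end{proof}

The auxiliary function $B(u):=9\rho_1^2+\omega^2|u|^2$ satisfies $D_lB\in\mathcal A$ for all $l$. Regard $\omega$ as a function of $\rho_1\in[0,1]$, so that $|\omega'|\le1$ and $(\omega^2)''\ge-1$. For $u\in\Sc$, $\xi\in\R^{1+n}$ and $\sigma:=\sum_{i\in I_1}\xi_i$ we obtain
\begin{equation}\label{eq:B}
\xi^TD^2B(u)\xi\ge18\sigma^2+2\omega^2|\xi|^2-8\omega|\sigma||\xi|-\sigma^2\ge\omega^2|\xi|^2 .
\end{equation}

\begin{lemma}[Renormalisation]\label{l:time}
Let $\eta$ be smooth near $\Sc$ with $D_l\eta\in\mathcal A$ for all $l$. Suppose that $D^2\eta\ge0$ on $\Sc\cap\{\omega<\delta\}$ for some $\delta>0$. Then, for all $0\le s<t$ and $\phi\in C^1(\ol\Om)$,
\begin{equation}\label{eq:ren}
\int_\Om\phi\,\eta(u(t))-\int_\Om\phi\,\eta(u(s))=-\int_s^t\!\!\int_\Om\sum_lJ_l\cdot\nabla\big(\phi\,D_l\eta(u)\big).
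\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:B}, both $B$ and $\eta+CB$ are convex on $\Sc$ for large $C$. By linearity we may therefore assume that $\eta$ is convex and $\phi\ge0$. Put $Y(t):=\int_\Om\phi\,\eta(u(t))$ and $\psi:=\phi D\eta(u)$. Lemma~\ref{l:space} gives $\psi\in\LH$. For a.e.\ $\tau$ and all $t\ge0$, convexity and \eqref{eq:weak} imply
\begin{equation}\label{eq:cvx}
Y(t)-Y(\tau)\ge\int_\Om\psi(\tau)\cdot\big(u(t)-u(\tau)\big)=-\int_\tau^t\!\!\int_\Om J(t'):\nabla\psi(\tau)\dd x\dd t'.
\end{equation}
Take $t=\tau\pm\ell$, divide by $\ell$, and let $\ell\downarrow0$. The time averages of $J$ converge in $L^2$, so $Y'=-\int_\Om J:\nabla\psi$ in distributions. Thus $Y$ agrees a.e.\ with a function $\tilde Y$ that is locally absolutely continuous on $[0,\infty)$ and has this derivative.

Fix any $t\ge0$. Weak lower semicontinuity gives $Y(t)\le\tilde Y(t)$. Since $\|\nabla\psi\|_{L^2(\Om)}^2$ is locally integrable, there are times $\tau_k\downarrow t$ for which \eqref{eq:cvx} holds, $Y(\tau_k)=\tilde Y(\tau_k)$, and $(\tau_k-t)\|\nabla\psi(\tau_k)\|^2_{L^2}\le1$. Then
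\[
Y(t)\ge\tilde Y(\tau_k)-\|J\|_{L^2((t,\tau_k)\times\Om)}\longrightarrow\tilde Y(t).
\]
Hence $Y=\tilde Y$ everywhere.
\end{proof}

\section{The strong minimum principle}\label{sec:min}

Until Section~\ref{ssec:jam}, \ref{HJ} holds and $u$ is a generalised solution with $\ol u\in\Sx$. We set
\[
E:=\scrp+|J|^2\in L^1_{\mathrm{loc}}.
\]

\subsection{A localised logarithmic balance}
A \emph{cut-off} is a function $\chi\in C^\infty(\R;[0,1])$ that equals $1$ on $[\frac12,\infty)$ and vanishes on $(-\infty,\delta]$ for some $\delta>0$. For a species $i$, let $\rho^i$ be the total density of the class that does \emph{not} contain $i$. Then $a_i\ge\kappa\rho^i$. For $0<\ve\le\frac14$ put $M:=|\log\ve|>1$ and, on $\{\rho^i>0\}$,
\[
\Theta^i_\ve:=-\frac1M\log(w_i+\ve).
\]
On $U:=\{\rho^i\ge\delta\}$ these functions are bounded uniformly in $\ve$, and they converge pointwise to $\one_{\{u_i=0\}}$ as $\ve\to0$. With $\chi=\chi(\rho^i)$ we define
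\begin{equation}\label{eq:bZN}
b^i:=\chi a_i,\qquad Z^i_\ve:=\chi\Theta^i_\ve,\qquad N^i_\ve:=M\chi^2a_i^2|\nabla\Theta^i_\ve|^2,
\end{equation}
all extended by zero outside $U$. Gradients of functions of $u$ are computed pointwise from the field $\nabla u$. As a function of $u$, $Z^i_\ve$ equals $0$ on one face and $1$ on the other. So Lemma~\ref{l:space} gives $Z^i_\ve\in\LH$, and
\begin{equation}\label{eq:gradZ}
\nabla Z^i_\ve=\Theta^i_\ve\,\chi'\nabla\rho^i+\chi\nabla\Theta^i_\ve,\qquad
\chi^2|\nabla\Theta^i_\ve|^2\le\frac CM N^i_\ve .
\end{equation}
In this section constants may depend on $\chi$, but never on $\ve$.

\begin{proposition}\label{prop:log}
In the integrated sense of \eqref{eq:ren},
\[
\partial_t(b^iZ^i_\ve)=\nabla\cdot G-N^i_\ve+R,
\]
where
\begin{equation}\label{eq:GR}
|G|^2\le C(N^i_\ve+E),\qquad|R|\le\tfrac12N^i_\ve+C\big(M^{-1}+|\Theta^i_\ve|\big)\one_UE .
\end{equation}
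In particular, for all $0\le s<t$,
\begin{equation}\label{eq:logest}
\int_\Om b^iZ^i_\ve(t)+\frac12\int_s^t\!\!\int_\Om N^i_\ve\le\int_\Om b^iZ^i_\ve(s)+C\int_s^t\!\!\int_\Om\big(M^{-1}+|\Theta^i_\ve|\big)\one_UE .
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $i$ from $a_i,w_i,F_i,\rho^i$. Let $f(w):=-\log(w+\ve)$ and $X:=\chi^2$, and consider
\[
\eta(u):=X(\rho)\,a\,f(u_i/a)=Mb^iZ^i_\ve .
\]
This function vanishes near the face $\{\rho=0\}$. Near the face $\{\rho=1\}$ it equals $af(u_i/a)$, which is convex because $f$ is. On that face $u_i=0$, so $D\eta=f'(0)e_i+f(0)Da$ is constant there. Hence Lemma~\ref{l:time} applies.

On $U$ we have $J_i=a^2\nabla w$. Where $\omega>0$ this is the flux law, and where $\rho=1$ both sides vanish. The derivatives of $af(u_i/a)$ with respect to $u_i$ and $a$ are $f'$ and $f-wf'$. The associated flux and dissipation are therefore
\begin{equation}\label{eq:q0D0}
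\begin{aligned}
q^0&:=f'J_i+(f-wf')F=a^2\nabla f+\Big(f+\frac w{w+\ve}\Big)F,\\
D^0&:=\nabla f'\cdot J_i+\nabla(f-wf')\cdot F=a^2|\nabla f|^2+\frac w{w+\ve}\nabla f\cdot F .
\end{aligned}
\end{equation}
Let $J_\rho$ be the sum of the fluxes of the species making up $\rho$. Then
\begin{align*}
\sum_lD_l\eta\,J_l&=Xq^0+X'afJ_\rho,\\
\sum_l\nabla D_l\eta\cdot J_l&=XD^0+X'\nabla\rho\cdot q^0+X'(f\nabla a+a\nabla f)\cdot J_\rho+X''af\,\nabla\rho\cdot J_\rho .
\end{align*}
The gradient of $a$ occurs only with the factor $X'$. This factor is supported in $\{\delta\le\rho\le\frac12\}$, where $|\nabla a|^2\le C\scrp$ by Lemma~\ref{l:alg}\ref{alg:c}. We also have $|X'|\le C\chi$, $|\nabla\rho|^2\le C\scrp$, and $a\ge\kappa\delta$ on $U$. Thus
\[
\Big|\sum_l\nabla D_l\eta\cdot J_l-\chi^2a^2|\nabla f|^2\Big|\le C\chi a|\nabla f|\sqrt E+C(1+|f|)\one_UE .
\]
Young's inequality and division by $M$ give \eqref{eq:GR}. For fixed $\ve$, $N^i_\ve\in L^1_{\mathrm{loc}}$ by Lemma~\ref{l:space} and the first identity in \eqref{eq:gradZ}. So the choice $\phi=1$ gives \eqref{eq:logest}.
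\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Fix $T>0$. By \eqref{eq:logest}, $\int_0^T\!\int_\Om N^i_\ve$ is bounded uniformly in $\ve$. Hence \eqref{eq:gradZ} gives, for every species and every cut-off,
\begin{equation}\label{eq:tozero}
\chi(\rho^i)\nabla\Theta^i_\ve\to0\quad\text{in }L^2((0,T)\times\Om)\quad\text{as }\ve\to0 .
\end{equation}
Passing to the limit in $Z^i_\ve$, we find that $\chi(\rho^i)\one_{\{u_i=0\}}\in L^2(0,T;H^1(\Om))$ and
\begin{equation}\label{eq:ind}
\nabla\big(\chi(\rho^i)\one_{\{u_i=0\}}\big)=\one_{\{u_i=0\}}\chi'(\rho^i)\nabla\rho^i .
\end{equation}
For $i\in I_2$ we shall remove the cut-off from \eqref{eq:ind} by using the species of $I_1$.

\emph{Step 1: cutting out the face $\mathcal F_1$.}
Fix one cut-off, use it to define $Z^j_\ve$ for $j\in I_1$, and set
\[
\zeta_\ve:=\vartheta\Big(\min_{j\in I_1}Z^j_\ve\Big)\in\LH .
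\]
Here $\vartheta\in C^\infty(\R;[0,1])$ equals $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac12,\infty)$.

Where $\min_jZ^j_\ve>\frac14$, we have $w_j<\ve^{1/4}$ for all $j\in I_1$, and hence $\rho_1\le C\ve^{1/4}$. So $\zeta_\ve\to1$ pointwise on $\{\rho_1>0\}$. For small $\ve$ it also follows that $\chi'(\rho_2)=0$ wherever $\nabla\zeta_\ve\ne0$. By \eqref{eq:gradZ} and \eqref{eq:tozero},
\begin{equation}\label{eq:zeta}
\nabla\zeta_\ve\to0\quad\text{in }L^2((0,T)\times\Om).
\end{equation}
Where $\rho_1\le\delta_\ve:=\frac12\min\{1,\kappa\ve\}$, we have $w_j\le\ve$ and $Z^j_\ve\ge\log(2\ve)/\log\ve\ge\frac12$ for all $j\in I_1$. So $\zeta_\ve=0$ there.

\emph{Step 2: almost every time.}
By Step~1, $\one_{\{\rho_1>0\}}=\lim\zeta_\ve$ has zero spatial gradient. As $\Om$ is connected, it is constant in $x$ for a.e.\ $t$. Since $\rho_1$ has positive mass, $\rho_1>0$ a.e.

Let $i\in I_2$, and apply \eqref{eq:ind} with a cut-off that equals $1$ on $[\delta_\ve,\infty)$. The product rule shows that $\zeta_\ve\one_{\{u_i=0\}}=\zeta_\ve\cdot\chi(\rho_1)\one_{\{u_i=0\}}$ has the weak gradient $\one_{\{u_i=0\}}\nabla\zeta_\ve$. By \eqref{eq:zeta}, the limit $\one_{\{u_i=0\}}$ has zero spatial gradient. Since $\ol u_i>0$, it vanishes a.e. Exchanging the two classes gives $u\in\Sx$ a.e.\ in $(0,\infty)\times\Om$. By Lemma~\ref{l:space}, $u$ is a positive weak solution.

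\emph{Step 3: every time.}
Fix $t>0$, and let $s<t$ be a time with $u(s)\in\Sx$ a.e. Letting $\ve\to0$ in \eqref{eq:logest} gives
\[
\int_\Om\big(\chi(\rho^i)^2a_i\one_{\{u_i=0\}}\big)(t)\le C\int_s^t\!\!\int_\Om E .
\]
By Step~2 we can let $s\uparrow t$, so the left-hand side is zero. As $\chi$ is arbitrary, $u_i(t)>0$ a.e.\ on $\{\rho^i(t)>0\}$, for every $i$. At a.e.\ point, therefore, the presence of one class implies the presence of all species of the other class. Since $\rho_1+\rho_2=1$, two applications of this fact give $u(t)\in\Sx$ a.e.

\emph{Step 4: continuity.}
Fix $t_0>0$. The function $\omega$ is concave and non-negative on $\Sc$. Hence \eqref{eq:B} and Taylor's formula give
\[
\frac14\int_\Om\omega(t_0)^2|u(t)-u(t_0)|^2\le\int_\Om\Big[B(u(t))-B(u(t_0))-DB(u(t_0))\cdot\big(u(t)-u(t_0)\big)\Big].
\]
The right-hand side tends to zero as $t\to t_0$, by Lemma~\ref{l:time} and weak continuity. Since $\omega(t_0)>0$ a.e.\ and $u$ is bounded, $u(t)\to u(t_0)$ in $L^2(\Om)$.
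\end{proof}

\begin{remark}[The solutions of Hopf and Burger]\label{rem:HB}
Assume \ref{H3}, and let $u$ be any solution with the properties listed in \cite[Theorem~4.2]{HB}. Let $\alpha$ be a species that interacts with all others and has $0<\ol u_\alpha<1$. Delete the species of zero mass and take $I_1=\{\alpha\}$.

The cited properties include $u_\alpha,u_\alpha u_i\in\LH$ and $J\in L^2$. They also include the flux law and the integrability of $\scrp$ on $\{u_\alpha>0\}$. In particular, $J_i=0$ a.e.\ on $\{u_\alpha=1\}$ for $i\ne\alpha$. The flux of species $\alpha$ is identified everywhere as $J_\alpha=\sum_kK_{\alpha k}(2u_k\nabla u_\alpha-\nabla(u_\alpha u_k))$, and this vanishes a.e.\ on $\{u_\alpha=0\}$. So $u$ is a generalised solution, and $u_\alpha(t)>0$ a.e.\ for all $t>0$. Consequently all fluxes in \cite{HB} are identified a.e., and the error term in the entropy inequality of that paper is zero.
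\end{remark}

\subsection{Jammed states}\label{ssec:jam}

\begin{proof}[Proof of Proposition~\ref{prop:jam}]
Hypothesis \ref{HJ} fails exactly when the complement of $\Gamma$ is connected. In that case there is a sequence $i_1,\dots,i_L$ containing every index, with $i_l\ne i_{l+1}$ and $K_{i_li_{l+1}}=0$ for all $l$. Cut $\Om$ into slabs $\{s_{l-1}<x_1<s_l\}$ of positive volume, in such a way that the function equal to $e_{i_l}$ on the $l$-th slab has mean $m$.

Let $\theta$ be smooth and non-decreasing, with $\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on $[1,\infty)$. For small $\delta$, replace the jump at $s_l$ by the profile
\[
(1-\theta)e_{i_l}+\theta e_{i_{l+1}},\qquad\theta=\theta\big((x_1-s)/\delta\big).
\]
By the intermediate value theorem, some $s\in[s_l-\delta,s_l+\delta]$ leaves the mean unchanged. The resulting smooth function satisfies $K_{ij}u_iu_j\equiv0$ for all $i,j$. Since $\nabla u_i=0$ wherever $u_i=0$, every term of $J$ and of $\scrp$ vanishes. In the middle of each slab only one species is present.
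\end{proof}

\section{Existence}\label{sec:ex}

\subsection{The vanishing-interaction limit}\label{ssec:approx}
Let $\Gamma$ be connected and $\ol{\uin}\in\Sx$. For $0<\ve\le1$ choose symmetric rates with
\[
K^\ve_{ij}>0,\qquad K_{ij}\le K^\ve_{ij}\le K_{ij}+\ve\qquad(i\ne j).
\]
This includes the choice $\max\{K_{ij},\ve\}$ of \cite{HB}. By \cite[Theorem~2]{Juengel}, in the form stated in \cite[Theorem~2.5]{HB}, system \eqref{eq:sys} with rates $K^\ve$ and datum $\uin$ has a global weak solution $u^\ve$ with values in $\Sc$ such that
\[
\sqrt{u^\ve_i}\in\LH,\qquad\partial_tu^\ve_i\in L^2_{\mathrm{loc}}([0,\infty);H^1(\Om)^*).
\]
Theorem~\ref{thm:min}, applied with the rates $K^\ve$, gives $u^\ve(t)\in\Sx$ a.e.\ for $t>0$.

Test the equations with $\phi\log(u^\ve_i+\delta)$ and let $\delta\to0$. Dominated convergence applies because $|J^\ve_i|^2\le Cu^\ve_i\scrp^\ve$. We find that $u^\ve$ satisfies \eqref{eq:lei}, for the rates $K^\ve$, with equality. In particular,
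\begin{equation}\label{eq:unif}
\int_0^\infty\!\!\int_\Om\scrp^\ve\le|\Om|\log(1+n).
\end{equation}
By Lemma~\ref{l:alg}\ref{alg:a} and the Arzel\`a--Ascoli theorem, along a subsequence,
\[
J^\ve\rightharpoonup J\ \text{ in }L^2,\qquad u^\ve(t)\rightharpoonup u(t)\ \text{ in $L^2(\Om)$, locally uniformly in }t\ge0 .
\]
We call any such $u$ a \emph{vanishing-interaction limit}. The pair $(u,J)$ satisfies \eqref{eq:weak}, and $u(0)=\uin$.

Let $\Nc$ denote either $\Sx$ or, under \ref{HJ}, the larger set $\Sc\cap\{\omega>0\}$. By Lemma~\ref{l:alg}, $|\nabla u^\ve|^2\le C\scrp^\ve$ as long as $u^\ve$ lies in a fixed compact subset of $\Nc$.

\begin{lemma}\label{l:comp}
Along a further subsequence there is a measurable set $\mathcal V\subset(0,\infty)\times\Om$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{c:a} $u^\ve\to u\in\Nc$ a.e.\ in $\mathcal V$. Almost everywhere outside $\mathcal V$, $u^\ve$ eventually leaves every compact subset of $\Nc$.
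\item\label{c:b} Suppose that $\mathcal V=\{u\in\Nc\}$ up to a null set. Then $\Phi(u)\in\LH$ for all smooth $\Phi$ with compact support in $\Nc$, which defines $\nabla u$ in $\mathcal V$. Moreover, $J=A(u)\nabla u$ a.e.\ in $\mathcal V$, and $\iint_{\mathcal V}\phi\,\scrp\le\liminf\iint\phi\,\scrp^\ve$ for bounded $\phi\ge0$.
\item\label{c:c} If $\mathcal V$ has full measure and $u\in\Sx$ a.e., then $u$ is a suitable positive weak solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be smooth with compact support in $\Nc$. By \eqref{eq:unif}, $\Phi(u^\ve)$ is bounded in $L^2(0,T;H^1(\Om))$. Its time derivative
\[
\nabla\cdot\Big(\sum_lD_l\Phi(u^\ve)J^\ve_l\Big)-\sum_lJ^\ve_l\cdot\nabla D_l\Phi(u^\ve)
\]
is bounded in $L^1(0,T;H^k(\Om)^*)$ for large $k$. So $\Phi(u^\ve)$ is precompact in $L^2((0,T)\times\Om)$ by the Aubin--Lions--Simon lemma \cite[Corollary~4]{Simon}.

Choose smooth $\chi_m\uparrow\one_\Nc$ with compact support in $\Nc$, such that every compact subset of $\Nc$ lies in some $\{\chi_m=1\}$. Along a diagonal subsequence, $\chi_m(u^\ve)u^\ve$ converges a.e.\ for every $m$. Let $\mathcal V$ be the set where at least one of these limits is non-zero. There $u^\ve$ converges to a point of $\Nc$, and the pointwise limit must agree with the weak limit. This proves \ref{c:a}.

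In the situation of \ref{c:b}, $\Phi(u^\ve)\to\Phi(u)$ a.e., and hence weakly in $L^2(0,T;H^1(\Om))$. Let $\Xi$ be a continuous matrix-valued function with compact support in $\Nc$. Taking $\Phi(u)=u$ near this support gives
\begin{equation}\label{eq:Xi}
\Xi(u^\ve)\nabla u^\ve\rightharpoonup\Xi(u)\nabla u\quad\text{in }L^2_{\mathrm{loc}}.
\end{equation}
Since $K^\ve\to K$, the choice $\Xi=\chi_mA$ identifies $J$ in $\mathcal V$. Next,
\[
\scrp^\ve\ge\chi_m(u^\ve)^2\sum_{i<j}K_{ij}\frac{|u^\ve_j\nabla u^\ve_i-u^\ve_i\nabla u^\ve_j|^2}{u^\ve_iu^\ve_j+1/m}.
\]
The bound on $\scrp$ follows from \eqref{eq:Xi}, weak lower semicontinuity, and monotone convergence as $m\to\infty$.

In case \ref{c:c}, $h(u^\ve)\to h(u)$ boundedly a.e. The fluxes $q^\ve$ are bounded in $L^2$, and \eqref{eq:Xi} with $\Xi$ supported in $\Sx$ identifies their weak limit as $q$. So \eqref{eq:lei} passes to the limit.
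\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Take $\Nc=\Sc\cap\{\omega>0\}$. By Lemma~\ref{l:alg}\ref{alg:c}, $\rho_1^\ve$ and $\omega^\ve u^\ve$ are bounded in $L^2(0,T;H^1(\Om))$. The Aubin--Lions lemma gives $\rho^\ve_1\to\rho_1$ a.e.\ along a subsequence. Hence $\mathcal V=\{\omega>0\}$ up to a null set, and $\rho_1,\omega u\in\LH$.

For $i\in I_k$ we have $|J^\ve_i|\le C\sqrt{\rho^\ve_k\scrp^\ve}$. On $\{\rho_k=0\}$ this tends to zero locally in $L^1$, so $J_i=0$ a.e.\ there. Together with Lemma~\ref{l:comp}\ref{c:b}, this shows that $u$ is a generalised solution. By Theorem~\ref{thm:min}, $u\in\Sx$ a.e. Thus $\mathcal V$ has full measure, $u^\ve\to u$ in $L^2_{\mathrm{loc}}$, and $u$ is suitable by Lemma~\ref{l:comp}\ref{c:c}.
\end{proof}

\subsection{A second Lyapunov functional}\label{ssec:T}
We now assume \ref{HT} and choose $K^\ve_{ij}=K_{ij}+\ve$ for $i\ne j$. In this subsection all quantities are evaluated at $u^\ve$, and
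\[
a^\ve_i:=a_i+\ve,\qquad w_i:=\frac{u_i}{a^\ve_i},\qquad V_i:=\frac{J^\ve_i}{u_i},\qquad P_{ij}:=\frac{K_{ij}u_j}{a^\ve_i}.
\]
Then $J^\ve_i=(a^\ve_i)^2\nabla w_i$. The flux of $a_i^\ve$ is $F_i=\sum_jK_{ij}J^\ve_j=a^\ve_i\sum_jP_{ij}V_j$. The matrix $P$ has non-negative entries and row sums at most $1$.

\begin{lemma}\label{l:tree}
There are $c,C>0$, depending only on $K$, such that pointwise
\[
\sum_i|V_i|^2-\sum_{i,j}P_{ij}V_i\cdot V_j\ge c|V|^2-C\scrp^\ve .
\]
\end{lemma}

\begin{proof}
Let $\varrho<2$ be the largest spectral radius occurring in \ref{HT}. For small $\tau>0$ let $L:=\{i:w_i<\tau\}$. A species of maximal density has $u_i\ge\frac1{1+n}$, so it does not belong to $L$. We split the double sum into three parts.

If $i\notin L$, then $|V_i|^2\le\scrp^\ve/\tau$ by Lemma~\ref{l:alg}\ref{alg:a}. So the terms with $i\notin L$ or $j\notin L$ contribute at most $C\tau^{-1/2}|V|\sqrt{\scrp^\ve}$.

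If $i,j\in L$ and $u_j\le u_i$, then $P_{ij}\le K_{ij}w_i\le C\tau$. These terms contribute at most $C\tau|V|^2$.

The remaining terms have $i,j\in L$ and $u_j>u_i$. Let each $i\in L$ choose such a $j$ as its parent $p(i)$ with probability $P_{ij}$, and no parent with the remaining probability. The sum of the remaining terms is then the expectation of $\sum V_i\cdot V_{p(i)}$, taken over those $i$ that have a parent. The edges $\{i,p(i)\}$ are distinct edges of $\Gamma$. They contain no cycle, since a vertex of least density on a cycle would have two parents. So they form a forest in $\Gamma$ that omits a vertex. Its adjacency matrix $(\alpha_{ij})$ has norm at most $\varrho$, whence
\[
\sum V_i\cdot V_{p(i)}=\frac12\sum_{i,j}\alpha_{ij}V_i\cdot V_j\le\frac\varrho2|V|^2 .
\]
Since $\varrho/2<1$, the claim follows by fixing $\tau$ small and applying Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}: existence and \eqref{eq:gammabd}]
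Let $f_\delta:=-\log(w_i+\delta)$, so that $a^\ve_i\nabla f_\delta=-\frac{w_i}{w_i+\delta}V_i$. The regularity of $u^\ve$ permits the usual chain rule. The computation \eqref{eq:q0D0} gives
\[
\int_\Om a^\ve_if_\delta\,\Big|_0^t+\int_0^t\!\!\int_\Om\Big(\frac{w_i}{w_i+\delta}\Big)^2\Big(|V_i|^2-V_i\cdot\frac{F_i}{a^\ve_i}\Big)=0 .
\]
For fixed $\ve$ we have $F_i/a^\ve_i\in L^2$, and $f_\delta$ is bounded below uniformly in $\delta\le1$. The initial term is bounded above because $\log\uin_i\in L^1(\Om)$. Young's inequality and monotone convergence yield $V_i\in L^2_{\mathrm{loc}}$. We may therefore let $\delta\to0$. Summing over $i$ and using Lemma~\ref{l:tree} and \eqref{eq:unif}, we obtain
\[
\sum_i\int_\Om a^\ve_i\log\frac{a^\ve_i}{u^\ve_i}\,(t)\le C+C\sum_i\|\log\uin_i\|_{L^1(\Om)},
\]
uniformly in $\ve$ and $t$. As $a_i\le a_i^\ve\le C$ and $u_i^\ve\le1$, this gives $\int_\Om\gamma(u^\ve(t))\le C$.

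The function $\gamma$ is convex and bounded below. At each point of $\Sc\setminus\Sx$, connectedness of $\Gamma$ provides an index $i$ with $u_i=0<a_i$. So $\gamma\to\infty$ at the boundary of $\Sx$, and $\gamma$ is lower semicontinuous on $\Sc$. Weak lower semicontinuity gives \eqref{eq:gammabd}. Fatou's lemma shows that the set $\mathcal V$ of Lemma~\ref{l:comp}, for $\Nc=\Sx$, has full measure. Hence $u$ is a suitable positive weak solution.
\end{proof}

\section{Stability, time asymptotics and regularity}\label{sec:reg}

In this section $\Gamma$ is connected, as it is under \ref{HJ} and under \ref{HT}, and $u$ is a suitable positive weak solution. By \eqref{eq:weak}, inequality \eqref{eq:lei} also holds with $(h,q)$ replaced by $(h(\cdot|c),q_c)$, for any $c\in\Sx$.

\subsection{Entropy inequality and exponential convergence}
Test functions depending only on time, together with weak lower semicontinuity, give
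\begin{equation}\label{eq:ei}
\Hc(u(t))+\int_s^t\!\!\int_\Om\scrp\le\Hc(u(s))\qquad\text{for $s=0$ and a.e.\ $s>0$, and all }t>s .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:struct}\ref{it:ent}]
By Theorem~\ref{thm:min}, $u$ is strongly continuous for $t>0$. So \eqref{eq:ei} extends to all $s$. The function $h(u)-\frac12|u|^2$ is convex on $\Sc$. Hence \eqref{eq:ei} and weak continuity imply $\limsup_{t\downarrow0}\|u(t)\|_{L^2}\le\|u(0)\|_{L^2}$, which gives strong continuity at $t=0$.
\end{proof}

\begin{proof}[Proof of \ref{it:exp} in Theorems~\ref{thm:struct} and~\ref{thm:T}]
In both cases there are a scalar function $y$ and a constant $y_*>0$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:y}
\|y-y_*\|^2_{L^2(\Om)}+\|\nabla(yu)\|^2_{L^2(\Om)}\le C\int_\Om\scrp .
\end{equation}
Under \ref{HJ} take $y=\omega$ and $y_*=\ol\rho_1(1-\ol\rho_1)$. Then $|y-y_*|\le|\rho_1-\ol\rho_1|$, and \eqref{eq:y} follows from Lemma~\ref{l:space} and Poincar\'e's inequality. Under \ref{HT} take $y=\Phi(u)$ and $y_*=1$, where $\Phi\in C_c^\infty(\Sx)$ equals $1$ on a large sublevel set of $\gamma$. By \eqref{eq:gammabd}, $y(t)=1$ on at least half of $\Om$ for every $t$. So \eqref{eq:y} follows from Lemma~\ref{l:alg}\ref{alg:b} and Poincar\'e's inequality.

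The mean minimises the $L^2$ distance to constants. Therefore
\[
y_*\|u-\ol u\|_{L^2}\le\|y_*u-\ol{yu}\|_{L^2}\le\|y-y_*\|_{L^2}+\|yu-\ol{yu}\|_{L^2}.
\]
With \eqref{eq:y} and Lemma~\ref{l:alg}\ref{alg:a}, this gives $\lambda\Hrel(u(t),\ol u)\le\int_\Om\scrp$ for a.e.\ $t$ and some $\lambda>0$. In \eqref{eq:lei} for $h(\cdot|\ol u)$, let $\phi$ approximate $e^{\lambda\tau}\one_{\{\tau<t\}}$. This proves the decay estimate for a.e.\ $t$, and lower semicontinuity extends it to all $t$.
\end{proof}

\subsection{Weak-strong stability}

\begin{proof}[Proof of \ref{it:ws} in Theorems~\ref{thm:struct} and~\ref{thm:T}]
Let $\psi_i:=\log v_i$ and $\tilde J:=A(v)\nabla v$. Combine \eqref{eq:ei} with the equation for $u$, tested with the Lipschitz function $\psi$. Since $v\cdot\partial_t\psi=0$, we get
\[
\Hrel(u,v)\Big|_0^t\le\int_0^t\!\!\int_\Om\big[-\scrp+J:\nabla\psi-(u-v)\cdot\partial_t\psi\big].
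\]
Choose $\Phi\in C^\infty_c(\Sx;[0,1])$ equal to $1$ on an open neighbourhood $\mathcal U$ of the range of $v$. Then $y:=\Phi(u)(u-v)$ belongs to $L^2(0,T;H^1(\Om))$. Where $u\notin\mathcal U$, the distance $|u-v|$ is bounded below. Hence $|u-v-y|\le C|u-v|^2$ everywhere. Testing the equation for $v_i$ with $y_i/v_i$ gives
\[
\Hrel(u,v)\Big|_0^t\le\int_0^t\!\!\int_\Om\big[\mathcal R+C|u-v|^2\big],\qquad
\mathcal R:=-\scrp+J:\nabla\psi+\sum_i\tilde J_i\cdot\nabla\frac{y_i}{v_i}.
\]

\emph{Case 1: $u\notin\mathcal U$.} Here $\mathcal R\le-\scrp+C\sqrt\scrp+C\le C\le C|u-v|^2$.

\emph{Case 2: $u\in\mathcal U$.} With $\varphi_i:=\nabla\log(u_i/v_i)$ we have $\nabla(y_i/v_i)=(u_i/v_i)\varphi_i$. Thus
\[
\mathcal R=-\sum_{i<j}K_{ij}u_iu_j|\varphi_i-\varphi_j|^2-\sum_{i,j}K_{ij}u_i(u_j-v_j)\nabla(\psi_i-\psi_j)\cdot\varphi_i .
\]
Moreover, $\sum_iu_i\varphi_i=-\sum_i(u_i-v_i)\nabla\psi_i$. So \eqref{eq:gap} gives
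\[
\mathcal R\le-c|\varphi|^2+C|u-v||\varphi|+C|u-v|^2\le C|u-v|^2 .
\]
Since $|u-v|^2\le2h(u|v)$, Gronwall's lemma completes the proof.
\end{proof}

\subsection{A regularity criterion}
For $z=(t,x)\in(0,\infty)\times\ol\Om$ and $r^2<t$ let
\[
\Om_r(x):=\Om\cap B_r(x),\qquad Q_r(z):=(t-r^2,t+r^2)\times\Om_r(x),\qquad(y)_{z,r}:=\fint_{Q_r(z)}y .
\]
Since $\Om$ is smooth, there is $r_\Om\in(0,1]$ such that, for $r\le r_\Om$, the sets $\Om_r(x)$ have volume comparable to $r^d$ and Poincar\'e constant at most $Cr$.

\begin{proposition}\label{prop:eps}
For each $c\in\Sx$ there are $\ve_0,r_0>0$, depending only on $\Om$, $K$ and $c$, with the following property. If $r\le r_0$ and $\fint_{Q_r(z)}|u-c|^2\le\ve_0^2$, then $z$ is regular.
\end{proposition}

The hypothesis allows $u$ to come arbitrarily close to degenerate states on a small part of $Q_r(z)$. We deal with this part by truncation.

\begin{proof}
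Let $\Kc\subset\Sx$ be a compact neighbourhood of $c$ in $\Sx$, and let $e(z,r)^2:=\fint_{Q_r(z)}|u-(u)_{z,r}|^2$. We claim that there are $\theta\in(0,\frac14)$ and $\ve_1,r_0>0$, independent of $u$, such that
\begin{equation}\label{eq:decay}
r\le r_0,\quad(u)_{z,r}\in\Kc,\quad e(z,r)\le\ve_1\qquad\Longrightarrow\qquad e(z,\theta r)\le\tfrac12e(z,r).
\end{equation}

\emph{Step 1: blow-up.}
The number $\theta$ is fixed in Step~2 and depends only on $d$, $K$ and $\Kc$. Suppose that \eqref{eq:decay} fails along a sequence of solutions and cylinders $Q_{r_k}(z_k)$, with $r_k\to0$, excesses $0<e_k\to0$, and means $c_k\to c_\infty\in\Kc$. Rescale parabolically to unit cylinders centred at the origin. We write $u_k,J_k,\scrp_k,Q^k_r$ for the rescaled objects. Along a subsequence, the rescaled domains converge locally to a set $\mathbb H$. It is either $\R^d$ or a half-space whose closure contains $0$.

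Put $v_k:=(u_k-c_k)/e_k$. Use \eqref{eq:lei} for $h(\cdot|c_k)$, with the square of a bump function cut off at an arbitrary time. Lemma~\ref{l:alg}\ref{alg:a} and Young's inequality give
\[
\|v_k\|^2_{L^\infty_tL^2_x(Q^k_{3/4})}+e_k^{-2}\iint_{Q^k_{3/4}}\scrp_k\le C .
\]
In particular, $J_k/e_k$ is bounded in $L^2(Q^k_{3/4})$.

Let $\Phi\in C_c^\infty(\Sx;[0,1])$ equal $1$ on an open neighbourhood $\mathcal U$ of $\Kc$, and set
\[
\hat v_k:=\Phi(u_k)v_k,\qquad\beta_k:=\frac{1-\Phi(u_k)}{e_k}.
\]
Then $|v_k-\hat v_k|\le C\beta_k\le C|v_k|$. By Lemma~\ref{l:alg}\ref{alg:b}, $\hat v_k$ and $\beta_k$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on $Q^k_{3/4}$. The parabolic Sobolev inequality, whose constant is uniform on the rescaled domains, bounds them in $L^{2+4/d}(Q^k_{1/2})$. So $v_k$ is bounded in this space too. The set $\{u_k\notin\mathcal U\}$ has measure $O(e_k^2)$. Therefore $\|v_k-\hat v_k\|_{L^2(Q^k_{1/2})}\to0$.

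Since $\partial_tv_k=\nabla\cdot(J_k/e_k)$, the spatial mollifications of $v_k$ at a fixed scale $\ell$ are locally precompact in $L^2$. They differ from $v_k$ by at most $C\ell+o(1)$ in $L^2$, because $\nabla\hat v_k$ is bounded. The $L^{2+4/d}$ bound controls a thin layer along the boundary. Hence, after extension by zero and along a subsequence, $v_k$ converges strongly in $L^2((-\frac14,\frac14)\times B_{1/2})$ to some $v$. Also $\nabla\hat v_k\rightharpoonup\nabla v$ in $\mathbb H$.

\emph{Step 2: the limit equation.}
On $\{u_k\in\mathcal U\}$ we have $J_k/e_k=A(u_k)\nabla\hat v_k$. On the complement both sides tend to zero in $L^1$. So $v$ is a weak solution of
\[
\partial_tv=A(c_\infty)\Delta v\quad\text{in }(-\tfrac14,\tfrac14)\times(B_{1/2}\cap\mathbb H),
\]
with the Neumann condition on $\partial\mathbb H$ and with $\sum_iv_i=0$. By Lemma~\ref{l:alg}\ref{alg:b}, this system decouples into heat equations, with diffusivities and a change of basis controlled by $K$ and $\Kc$. Even reflection and interior estimates bound the excess of $v$ at radius $\theta<\frac14$ by $C_1\theta$, where $C_1=C_1(d,K,\Kc)$. Fix $\theta$ with $C_1\theta\le\frac14$. The excess of $v_k$ at radius $\theta$ exceeds $\frac12$, which contradicts strong convergence. This proves \eqref{eq:decay}.

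\emph{Step 3: iteration.}
For $z'\in\ol{Q_{r/2}(z)}$ the hypothesis gives $e(z',r/2)+|(u)_{z',r/2}-c|\le C\ve_0$. If $\ve_0$ is small, \eqref{eq:decay} can be iterated at $z'$. Indeed, the excesses decay geometrically, so all means stay within $C\ve_0$ of $c$. By Campanato's theorem, $u$ is H\"older continuous on $\ol{Q_{r/2}(z)}$ with values in $\Kc$.

There $u$ belongs to $L^2_tH^1_x$ and solves $\partial_tu=\nabla\cdot(A(u)\nabla u)$ with the conormal boundary condition. In an eigenbasis of $A(u(z))$ on $\{\sum_i\xi_i=0\}$, the coefficient is H\"older continuous and, near $z$, close to a positive diagonal matrix. The linear Schauder theory for strongly parabolic systems \cite{DZ,LSU} makes $\nabla u$ H\"older continuous near $z$, up to the boundary. The usual bootstrap then gives smoothness.
\end{proof}

\begin{proof}[Proof of \ref{it:late}, and end of the proof of Theorem~\ref{thm:T}]
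Apply Proposition~\ref{prop:eps} with $c=\ol u$ and $r=r_0$. By \ref{it:exp} and the bound $\Hrel(u(0),\ol u)\le|\Om|\log(1+n)$, its hypothesis holds at all points $(t,x)$ with $t\ge T_*$, for a suitable $T_*$. This proves \ref{it:late} in both theorems. Proposition~\ref{prop:eps} also shows that every parabolic Lebesgue point of $u$ with value in $\Sx$ is regular. Hence $\Sigma$ has measure zero.
\end{proof}

\subsection{Size of the singular set}
Small dissipation near a point does not by itself keep $u$ away from the boundary of the simplex. To bound the dimension of $\Sigma$ we therefore return to Proposition~\ref{prop:log}.

\begin{proof}[Proof of Theorem~\ref{thm:struct}\ref{it:dim}]
Fix $0<s<T$ and $\alpha\in(0,1)$. For $m\ge2$ choose a cut-off $\chi_m$ that equals $1$ on $[\frac1m,\infty)$.

\emph{Step 1: the exceptional set.}
Fix $i$ and $m$, and use $\chi_m$ in \eqref{eq:bZN}. By Theorem~\ref{thm:min}, $\Theta^i_\ve\one_U\to0$ boundedly a.e.\ in $\Om$ at every positive time. So \eqref{eq:logest} now gives $\int_s^T\!\int_\Om N^i_\ve\to0$. Choose $\ve_k\to0$ such that
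\[
E_{i,m}:=E+\sum_kN^i_{\ve_k}\in L^1((s,T)\times\Om).
\]
By the standard Vitali covering argument, all $z\in(s,T)\times\ol\Om$ outside a set of zero $(d+\alpha)$-dimensional parabolic Hausdorff measure satisfy
\begin{equation}\label{eq:morrey}
\iint_{Q_r(z)}E_{i,m}=o(r^{d+\alpha})\quad\text{as }r\to0,\qquad\text{for all $i$ and }m .
\end{equation}
As $s$, $T$ and $\alpha$ are arbitrary, it suffices to show that every such $z$ is regular. Densities and Lebesgue values below refer to the cylinders $Q_r(z)$.

\emph{Step 2: lower bounds near $z$.}
By Lemma~\ref{l:poinc} with $b=1$, the functions $\rho_1,\rho_2$ have Lebesgue values $\rho_1^*,\rho_2^*$ at $z$, and $\rho_1^*+\rho_2^*=1$. We claim:
\begin{equation}\label{eq:claim}
\text{if }(\rho^i)^*>0,\text{ then $\{u_i\ge\delta\}$ has density one at $z$ for some }\delta>0 .
\end{equation}
Choose $m$ with $\frac1m<(\rho^i)^*$. The set $\{\rho^i\ge\frac1m\}$ has density one, and on it $\chi_m=1$ and $b^i\ge\kappa/m$. So the means $(b^i)_{z,r}$ are bounded below for small $r$.

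As a function of $u$, $b^i$ is linear near each of the two faces. By Lemmas~\ref{l:space} and~\ref{l:time}, it is balanced with majorant $CE$ in the sense of Appendix~\ref{app:aux}. Write $Z_k:=Z^i_{\ve_k}$. By Proposition~\ref{prop:log} and \eqref{eq:gradZ}, $b^iZ_k$ is balanced with majorant $CE_{i,m}$, and $|\nabla Z_k|^2\le CE_{i,m}$. These bounds are uniform in $k$. By \eqref{eq:morrey} and Lemma~\ref{l:poinc}, $Z_k$ has a Lebesgue value $Z_k^*$ at $z$, and
\[
|Z_k^*|\le|(Z_k)_{z,r}|+Cr^{\alpha/2}\qquad\text{for all }r\le r_1,
\]
with $C$ and $r_1$ independent of $k$. Since $Z_k\to0$ boundedly a.e., letting first $k\to\infty$ and then $r\to0$ shows that $Z_k^*\to0$.

Fix $k$ with $Z_k^*<\frac12$. The set $\{Z_k<\frac12\}\cap\{\rho^i\ge\frac1m\}$ has density one. On it $w_i>\sqrt{\ve_k}-\ve_k$, and so $u_i\ge\frac\kappa m(\sqrt{\ve_k}-\ve_k)>0$. This proves \eqref{eq:claim}.

\emph{Step 3: conclusion.}
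At least one of $\rho_1^*,\rho_2^*$ is positive. By \eqref{eq:claim} so is the other, and the conclusion of \eqref{eq:claim} holds for all species. Choose $m$ with $\frac1m<\min\{\rho_1^*,\rho_2^*\}$. By Lemmas~\ref{l:space}, \ref{l:time} and~\ref{l:poinc}, the function $\chi_m(\rho_1)\chi_m(\rho_2)u$ has a Lebesgue value $c$ at $z$. It agrees with $u$ on a set of density one. So $c$ is the Lebesgue value of $u$, and $c\in\Sx$ by \eqref{eq:claim}. Proposition~\ref{prop:eps} shows that $z$ is regular.
\end{proof}

\appendix

\section{An auxiliary estimate}\label{app:aux}
We call a bounded function $y$ \emph{balanced with majorant $E$} if $\partial_ty=\nabla\cdot G+g$ with $|G|^2+|g|\le E$. The equation is meant with the no-flux condition, as in \eqref{eq:ren}. The lemma below is a parabolic Poincar\'e inequality in which the evolution equation holds for $bZ$, while the gradient bound holds for $Z$. No spatial regularity of $b$ is needed.

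\begin{lemma}\label{l:poinc}
Let $r_1\le r_\Om$. On $Q_{r_1}(z)$, let $0\le b\le L$, $|Z|\le L$ and $Z\in L^2_tH^1_x$ with $|\nabla Z|^2\le E$. Let $b$ and $bZ$ be balanced with majorant $E$. Suppose that, for some $\alpha,b_0>0$,
\[
\iint_{Q_r(z)}E\le Lr^{d+\alpha}\quad\text{and}\quad(b)_{z,r}\ge b_0\qquad\text{for all }r\le r_1 .
\]
Then there is $Z^*\in\R$ such that $\fint_{Q_r(z)}|Z-Z^*|\le Cr^{\alpha/2}$ for all $r\le r_1$, where $C=C(\Om,L,\alpha,b_0)$.
\end{lemma}

\begin{proof}
Let $z=(t_0,x_0)$ and $I:=(t_0-r^2,t_0+r^2)$. Choose $0\le\phi\in C_c^\infty(B_r(x_0))$ with $\phi=r^{-d}$ on $B_{r/2}(x_0)$ and $\phi+r|\nabla\phi|\le Cr^{-d}$. Put
\[
\mu(t):=\int_\Om\phi\,b,\qquad\sigma(t):=\int_\Om\phi\,bZ,\qquad\ol Z(t):=\fint_{\Om_r(x_0)}Z .
\]
By the balance laws, the oscillations of $\mu$ and $\sigma$ on $I$ are at most
\[
C\iint_{Q_r(z)}\big(r^{-d-1}\sqrt E+r^{-d}E\big)\le Cr^{\alpha/2}.
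\]
The spatial Poincar\'e inequality gives $\fint_{Q_r(z)}|Z-\ol Z(t)|\le Cr^{\alpha/2}$, and hence $\fint_I|\sigma-\mu\ol Z|\le Cr^{\alpha/2}$. Let $\mu_I,\sigma_I$ be the time averages of $\mu,\sigma$. It follows that $\fint_I|\sigma_I-\mu_I\ol Z|\le Cr^{\alpha/2}$. Since $\mu_I\ge c\,(b)_{z,r/2}\ge cb_0$, we obtain
\[
\fint_{Q_r(z)}\Big|Z-\frac{\sigma_I}{\mu_I}\Big|\le Cr^{\alpha/2}.
\]
Summation over dyadic radii shows that the means $(Z)_{z,r}$ converge to some $Z^*$ at the stated rate.
\end{proof}

\section{Notations}\label{app:not}
\begin{itemize}
\item Sums without a stated range run over $\{0,\dots,n\}$. The vectors $e_0,\dots,e_n$ form the standard basis of $\R^{1+n}$.
\item $D_l$ is the derivative with respect to $u_l$, $\nabla$ is the spatial gradient, and $J:\nabla\psi=\sum_lJ_l\cdot\nabla\psi_l$.
\item Integrals over $\Om$ and over space-time sets are taken with respect to Lebesgue measure, and $\fint$ denotes the average.
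\item Parabolic Hausdorff measure and dimension refer to the metric $\max\{|x-x'|,|t-t'|^{1/2}\}$.
\item Generic positive constants may change from line to line.
\item Results in \cite{BRZ,HB} are numbered as in the arXiv versions.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AL} H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.}, 183:311--341, 1983.
\bibitem{BE} A.~Bakhta and V.~Ehrlacher. Cross-diffusion systems with non-zero flux and moving boundary conditions. \emph{ESAIM Math. Model. Numer. Anal.}, 52:1385--1415, 2018.
\bibitem{BBEP} J.~Berendsen, M.~Burger, V.~Ehrlacher and J.-F. Pietschmann. Uniqueness of strong solutions and weak-strong stability in a system of cross-diffusion equations. \emph{J. Evol. Equ.}, 20:459--483, 2020.
\bibitem{BRZ} M.~Braukhoff, C.~Raithel and N.~Zamponi. Partial H\"older regularity for solutions of a class of cross-diffusion systems with entropy structure. \emph{J. Math. Pures Appl.}, 166:30--69, 2022. arXiv:2204.06080.
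\bibitem{BDPS} M.~Burger, M.~Di~Francesco, J.-F. Pietschmann and B.~Schlake. Nonlinear cross-diffusion with size exclusion. \emph{SIAM J. Math. Anal.}, 42:2842--2871, 2010.
\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.}, 35:771--831, 1982.
\bibitem{CJLL} X.~Chen, A.~J\"ungel, X.~Lin and L.~Liu. Large-time asymptotics for degenerate cross-diffusion population models with volume filling. arXiv:2306.17425.
\bibitem{DZ} H.~Dong and H.~Zhang. Conormal problem of higher-order parabolic systems with time irregular coefficients. \emph{Trans. Amer. Math. Soc.}, 368:7413--7460, 2016.
\bibitem{GHJ} N.~Geltner, M.~Heitzinger and A.~J\"ungel. Improved weak-strong uniqueness for general cross-diffusion systems. arXiv:2608.11982.
\bibitem{GJ} N.~Geltner and A.~J\"ungel. Large-time asymptotics for general cross-diffusion systems and novel convex Sobolev inequalities. arXiv:2609.27477.
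\bibitem{GS} M.~Giaquinta and M.~Struwe. On the partial regularity of weak solutions of nonlinear parabolic systems. \emph{Math. Z.}, 179:437--451, 1982.
\bibitem{HJ} M.~Heitzinger and A.~J\"ungel. Weak-strong uniqueness for general cross-diffusion systems with volume filling. arXiv:2509.25978.
\bibitem{HB} K.~Hopf and M.~Burger. On multi-species diffusion with size exclusion. \emph{Nonlinear Anal.}, 224:113092, 2022. arXiv:2110.06068.
\bibitem{Juengel} A.~J\"ungel. The boundedness-by-entropy method for cross-diffusion systems. \emph{Nonlinearity}, 28:1963--2001, 2015.
\bibitem{JM} A.~J\"ungel and A.~Massimini. Analysis of a Poisson--Nernst--Planck--Fermi system for charge transport in ion channels. \emph{J. Differential Equations}, 395:38--68, 2024.
\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.
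\bibitem{Moser} J.~Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.}, 17:101--134, 1964.
\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.
\bibitem{Schulz} S.~M. Schulz. Instantaneous regularisation via Harnack-type methods for a degenerate non-local equation. arXiv:2610.08434.
\bibitem{Simon} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.}, 146:65--96, 1987.
\bibitem{Smith} J.~H. Smith. Some properties of the spectrum of a graph. In \emph{Combinatorial Structures and their Applications}, pages 403--406. Gordon and Breach, 1970.
\bibitem{ZJ} N.~Zamponi and A.~J\"ungel. Analysis of degenerate cross-diffusion population models with volume filling. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 34:1--29, 2017.
\end{thebibliography}

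\end{document}
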